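\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathcal Q}

\title{Cross-ratios and the number of associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ceballos, Santos and Ziegler compared two exponential families of $n$-dimensional associahedra with normal vectors in $\{0,\pm1\}^n$, due to Hohlweg--Lange and to Santos, and asked for a common generalization. Both families arise by cutting faces off a cube. We show that in \emph{every} associahedron that arises in this way the coordinates of the normal vectors are the tropical cross-ratios of $n$ quadruples of sides of the $(n+3)$-gon, and that these quadruples determine the normal fan, and are determined by it, up to linear isomorphism.

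An insertion rule for quadruples produces $n!$ smooth examples, so that there are $2^{\Theta(n\log n)}$ such associahedra. In dimension three there are exactly eight, which explains the outcome of a computer search by the same authors.

If we only ask for the two properties that they single out, $n$ pairs of parallel facets and normal vectors in $\{0,\pm1\}^n$, then the number of associahedra is $2^{\Theta(n^3)}$. We give $3^{\binom n3}$ smooth ones by explicit inequalities.
\end{abstract}

\maketitle

\section{Introduction}

The $n$-dimensional associahedron is the simple polytope whose facets correspond to the diagonals of a convex $(n+3)$-gon and whose vertices correspond to its triangulations. Many realizations of it are known; see \cite{PSZ} for a survey. Those with small integer normal vectors come in the following families:
\begin{compactitem}[$\circ$]
\item the associahedra of Hohlweg and Lange \cite{HL}, indexed by sign sequences, which include that of Loday \cite{Lo};
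\item the associahedra of Santos \cite[Sec.~5]{CSZ}, indexed by triangulations, whose normal fans are the denominator fans of type $A$;
\item the $g$-vector associahedra of Hohlweg, Pilaud and Stella \cite{HPS}, also indexed by triangulations, which extend the first family.
\end{compactitem}
Ceballos, Santos and Ziegler \cite{CSZ} classified the first two families up to linear isomorphism of normal fans, and proved that they share only the associahedron of Chapoton, Fomin and Zelevinsky \cite{CFZ}. They pointed out two common features:
\begin{compactenum}[(1)]
\item there are exactly $n$ pairs of parallel facets;
\item in the basis formed by the normals to these pairs, all facet normals lie in $\{0,\pm1\}^n$.
\end{compactenum}
Accordingly, they pictured these polytopes as cubes from which certain faces have been cut off. A computer search showed that there are eight such $3$-associahedra, only four of which come from the two families. They asked whether the two constructions have a common generalization, and whether the other four examples have a combinatorial meaning \cite[Sec.~1]{CSZ}.

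We answer both questions. Call an associahedron a \emph{cut cube} if, in some basis, its normal fan refines the normal fan of the cube $[-1,1]^n$ and its facet normals lie in $\{0,\pm1\}^n$. A \emph{quartet} is a set $Q=\{a,b,c,d\}$ of four sides of the $(n+3)$-gon, listed in cyclic order. Its \emph{cross-ratio} is the function on diagonals
\[
\chi_Q(\delta)=
\begin{cases}
+1&\text{if $\delta$ separates $a,b$ from $c,d$,}\\
-1&\text{if $\delta$ separates $b,c$ from $d,a$,}\\
\phantom{+}0&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:main}
For every $n$-dimensional cut cube there are $n$ quartets $Q_1,\dots,Q_n$ such that, up to the signs of the coordinates, the facet of each diagonal $\delta$ has the normal vector
\[
\big(\chi_{Q_1}(\delta),\dots,\chi_{Q_n}(\delta)\big).
\]
Conversely, every associahedron with normal vectors of this form is a cut cube. Two cut cubes have linearly isomorphic normal fans if and only if their sets of quartets are related by a symmetry of the polygon.
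\end{theorem}

The Hohlweg--Lange and the Santos associahedra correspond to two particular choices of quartets (Section~\ref{sec:known}). Theorem~\ref{thm:main} says that choosing other quartets is the only way to cut an associahedron out of a cube. There are many other choices. In Section~\ref{sec:factorial} we show that one can insert a new side anywhere in the polygon, and add the quartet formed by this side, its two neighbors and an \emph{arbitrary} fourth side. This leads to $n!$ realizations, and to the list of all cut cubes of dimension three.

Each of the three families above has at most $4^{n+1}$ members. The classes to which they belong turn out to be far larger.

\begin{theorem}\label{thm:count}
Up to linear isomorphism of normal fans,
\begin{compactenum}[\rm(i)]
\item the number of $n$-dimensional cut cubes is $2^{\Theta(n\log n)}$;
\item the number of $n$-dimensional associahedra with properties {\rm(1)} and {\rm(2)} is $2^{\Theta(n^3)}$.
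\end{compactenum}
Both statements remain true if only smooth associahedra are counted.
\end{theorem}

In particular, properties (1) and (2) are much weaker than being a cut cube. Part (ii) says that a positive fraction of all the entries of the normal vectors can be chosen at will. The construction is in Section~\ref{sec:cubic}, and the precise bounds are in Section~\ref{sec:howmany}.

Several of our ingredients are known in other contexts. The functions $\chi_Q$ are the restrictions to planar trees of the tropical cross-ratios of Mikhalkin \cite{Mi}, and the link between planar trees, positivity and the associahedron is in Speyer and Williams \cite{SW}. Systems of $n$ cross-ratios of $n+3$ points have been studied from an enumerative point of view by Silversmith \cite{Si1,Si2}. That an associahedron can be obtained from a cube by successively cutting faces of codimension two is due to Buchstaber and Volodin \cite{BV}; what we add in Section~\ref{sec:factorial} is the free choice of the fourth side. Section~\ref{sec:cubic} applies the idea of deformed products of Amenta and Ziegler \cite{AZ} to the realization of Rote, Santos and Streinu \cite{RSS}.

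We should also say what is not proved here. For $n\ge4$ we have no purely combinatorial test for deciding whether a given set of quartets produces an associahedron. The constants in the exponents of Theorem~\ref{thm:count} are determined only up to a factor of three. And the question of Ceballos and Ziegler \cite{CZ} about the topology of the space of all realizations remains open.

\section{Two preliminaries}

An \emph{associahedron} of dimension $n$ is a simple $n$-polytope with facets labeled by the diagonals of a convex $(n+3)$-gon, such that a set of facets has a common point exactly when the diagonals are pairwise non-crossing. We write $v_\delta$ for a normal vector to the facet labeled $\delta$. The cones of the normal fan are spanned by the vectors of non-crossing sets of diagonals. The associahedron is \emph{smooth} if the $v_\delta$ can be chosen so that the vectors of each triangulation form a basis of $\Z^n$.

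\subsection{Normal isomorphism}
As in \cite{CSZ}, two polytopes are \emph{normally isomorphic} if a linear isomorphism maps the normal fan of one onto that of the other. We use the following fact.

\begin{lemma}[{\cite[Lemma~2.2]{CSZ}}]\label{lem:aut}
Every combinatorial automorphism of the associahedron is induced by a dihedral symmetry of the polygon.
\end{lemma}

Hence a normal isomorphism class contains at most $2n+6$ labeled fans, counted up to label-preserving linear maps.

\subsection{Cutting a face of codimension two}\label{sec:cutting}
Suppose that the facets with normals $v$ and $w$ of a simple polytope meet. Cutting off their intersection with a hyperplane of normal $v+w$, close enough to it, gives another simple polytope. Its normal fan is obtained by \emph{subdividing} the cone spanned by $v$ and $w$. This operation preserves smoothness.

Call two rays of a simplicial fan \emph{adjacent} if they span a cone, and call the fan \emph{flag} if every set of pairwise adjacent rays spans a cone. After the subdivision, $v$ and $w$ are no longer adjacent, the new ray $v+w$ is adjacent to $v$, to $w$ and to their common neighbors, and nothing else changes. It follows that a flag fan remains flag. The normal fan of an associahedron is flag.

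\section{Cut cubes and cross-ratios}

The four sides in a quartet $Q$ split the vertices of the polygon into four non-empty \emph{arcs}. The function $\chi_Q$ equals $+1$ on the diagonals that join one pair of opposite arcs, $-1$ on those that join the other pair, and $0$ on the rest. Its overall sign depends on which side is listed first, and will play no role. Observe that
\begin{equation}\label{eq:coherent}
\chi_Q(\delta)=1\ \text{ and }\ \chi_Q(\delta')=-1\quad\Longrightarrow\quad\delta\text{ crosses }\delta'.
\end{equation}
An \emph{ear} is a diagonal that cuts off two consecutive sides. The cross-ratio $\chi_Q$ is non-zero on an ear if and only if $Q$ contains both of these sides.

\begin{definition}
For a set $\Q=\{Q_1,\dots,Q_n\}$ of quartets of the $(n+3)$-gon, put $\chi_\Q=(\chi_{Q_1},\dots,\chi_{Q_n})$. We call $\Q$ \emph{associahedral} if there is an associahedron with $v_\delta=\chi_\Q(\delta)$ for all $\delta$.
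\end{definition}

\subsection{Flat hyperplanes}
Call a linear hyperplane \emph{flat} for a fan if no cone has points strictly on both sides of it. The normal fan of a polytope refines that of the cube precisely when the $n$ coordinate hyperplanes are flat. We determine all possible flat hyperplanes of all associahedra, starting with a combinatorial characterization of cross-ratios.

\begin{lemma}\label{lem:quartet}
Let $A$ and $B$ be non-empty sets of diagonals such that
\begin{compactenum}[\rm(a)]
\item every diagonal in $A$ crosses every diagonal in $B$, and
\item every triangulation contains a diagonal of $A\cup B$.
\end{compactenum}
Then there is a unique quartet $Q$ with $\{A,B\}=\{\chi_Q^{-1}(1),\chi_Q^{-1}(-1)\}$.
\end{lemma}

\begin{proof}
Color a vertex red if it is an endpoint of a diagonal in $A$, and blue if it is an endpoint of one in $B$. By (a), no vertex gets both colors. By (b), applied to the triangulation formed by all diagonals at one vertex, every vertex gets a color.

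Fix $pr\in A$ and $qs\in B$, with $p,q,r,s$ in cyclic order. We claim that, along the boundary path from $p$ to $q$, no blue vertex precedes a red one. Suppose to the contrary that $p,b,a,q$ appear in this order, with $aa'\in A$ and $bb'\in B$. Since $bb'$ crosses $pr$, the vertex $b'$ lies strictly between $r$ and $p$. Since $aa'$ crosses $qs$, the vertex $a'$ lies strictly between $q$ and $s$. As $aa'$ and $bb'$ cross as well, the cyclic order is
\[
p,\ b,\ a,\ q,\ r,\ b',\ a',\ s.
\]
Consider the triangulation that contains the triangle $pab'$ and consists of the diagonals
\begin{compactitem}[$\circ$]
\item from $a$ to the vertices on the path from $a$ to $b'$,
\item from $p$ to the vertices on the path from $b'$ to $p$, and
\item from $p$ to the vertices on the path from $p$ to $a$.
\end{compactitem}
Each of them has a red endpoint, so it is not in $B$. Those of the first two kinds do not cross $bb'$, and those of the third kind do not cross $qs$, so none is in $A$. This contradicts (b) and proves the claim.

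By symmetry, the color changes exactly once on each of the four paths between $p$, $q$, $r$ and $s$. So there are two red arcs and two blue arcs, and the four sides between them form a quartet $Q$. A diagonal in $A$ crosses $qs$, so it joins the two red arcs. Likewise, a diagonal in $B$ joins the two blue arcs.

Conversely, let $u$ and $u'$ lie in different red arcs. The diagonal $uu'$ separates $q$ from $s$. Triangulate its two sides by the diagonals at $q$ and at $s$, respectively. In this triangulation $uu'$ is the only diagonal that joins opposite arcs, so $uu'\in A$ by (b). The same argument applies to $B$. Finally, $Q$ is unique because the coloring determines it.
\end{proof}

\begin{proposition}\label{prop:flat}
Let $\Sigma$ be the normal fan of an arbitrary $n$-dimensional associahedron.
\begin{compactenum}[\rm(i)]
\item If the kernel of a non-zero linear functional $\ell$ is flat for $\Sigma$, then there is a unique quartet $Q$ such that the function $\delta\mapsto\operatorname{sign}\ell(v_\delta)$ equals $\pm\chi_Q$.
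\item The flat hyperplanes of $\Sigma$ have linearly independent defining functionals. In particular, there are at most $n$ of them.
\end{compactenum}
\end{proposition}

\begin{proof}
(i) Let $A$ and $B$ be the sets of diagonals with $\ell(v_\delta)>0$ and with $\ell(v_\delta)<0$. They are non-empty because $\Sigma$ is complete. If a diagonal in $A$ did not cross one in $B$, their vectors would span a cone meeting both sides of the hyperplane. The vectors of a triangulation form a basis, so they do not all lie in the hyperplane. Thus Lemma~\ref{lem:quartet} applies.

(ii) Suppose that $H_1,\dots,H_k$ are distinct flat hyperplanes whose functionals form a minimal dependent set. Then $k\ge3$, and $F=H_1\cap\dots\cap H_k$ has codimension $k-1$. Each cone of $\Sigma$ meets a flat hyperplane in a face, so $F$ is a union of cones. Choose a cone $C\subseteq F$ of dimension $n-k+1$.

The cones that contain $C$ project to a complete fan $\Sigma'$ in the $(k-1)$-dimensional space $\R^n/F$, for which the images of the $H_i$ are flat. Any $k-2$ of these images meet in a line, which is a union of cones of $\Sigma'$, and by minimality these lines are distinct. Hence $\Sigma'$ has at least $2\binom k2=k(k-1)$ rays.

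On the other hand, the rays of $\Sigma'$ correspond to the diagonals that can be added to the dissection of the polygon given by $C$. If the cells of this dissection have $d_i+3$ sides, then $\sum d_i=k-1$, and the number of these diagonals is
\[
\sum_i\frac{d_i(d_i+3)}2\ \le\ \frac{(k-1)(k+2)}2\ <\ k(k-1).
\]
This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
In a cut cube the coordinate hyperplanes are flat, and each coordinate of each $v_\delta$ equals its own sign. So Proposition~\ref{prop:flat}(i) gives quartets $Q_1,\dots,Q_n$ such that the $i$-th coordinate of $v_\delta$ is $\pm\chi_{Q_i}(\delta)$, with a sign that depends only on $i$. They are distinct, since the $v_\delta$ span $\R^n$.

Conversely, suppose that $v_\delta=\chi_\Q(\delta)$ for all $\delta$. By \eqref{eq:coherent} the coordinate hyperplanes are flat, so the associahedron is a cut cube.

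By Proposition~\ref{prop:flat}(ii), a cut cube has no flat hyperplanes other than the coordinate ones. A normal isomorphism between two cut cubes maps flat hyperplanes to flat hyperplanes, and by Lemma~\ref{lem:aut} it permutes the labels according to a symmetry of the polygon. By the uniqueness in Proposition~\ref{prop:flat}(i), this symmetry maps one set of quartets to the other. Conversely, if two sets of quartets are related by a symmetry, then their fans differ by a signed permutation of the coordinates.\qed

\subsection{The Hohlweg--Lange and the Santos associahedra}\label{sec:known}

\subsubsection*{Santos}
Fix a triangulation $T_0=\{\delta_1,\dots,\delta_n\}$. Let the $i$-th coordinate of $v_\delta$ be $-1$ if $\delta=\delta_i$, be $+1$ if $\delta$ crosses $\delta_i$, and be $0$ otherwise. These vectors are the facet normals of an associahedron \cite[Thms.~5.1 and~5.2]{CSZ}. The $i$-th coordinate is the cross-ratio of the four sides incident to the endpoints of $\delta_i$. We call this set of $n$ quartets the \emph{Santos system} of $T_0$.

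\subsubsection*{Hohlweg--Lange}
Number the vertices of the polygon $0,1,\dots,n+2$ from left to right, so that each of $1,\dots,n+1$ lies on the upper or on the lower chain. The normal vector of a diagonal $pq$ with $p<q$ is the characteristic vector of a set $S\subseteq\{1,\dots,n+1\}$, taken modulo $(1,\dots,1)$. Spelling out the definition in \cite{HL} (see also \cite[Def.~4.1]{CSZ}), we have $i\in S$ exactly in the following cases:
\begin{compactitem}[$\circ$]
\item $i\le p$ and $p$ is upper;
\item $p<i<q$ and $i$ is lower;
\item $i\ge q$ and $q$ is upper.
\end{compactitem}
Use the coordinates $\ell_j=1_S(j)-1_S(j+1)$ for $j=1,\dots,n$. Clearly $\ell_j=0$ if $p>j$ or $q\le j$. The other values are:
\begin{center}
\smallskip
\begin{tabular}{c|cccc}
$j,\ j+1$ & $p<j,\ q>j+1$ & $p=j,\ q>j+1$ & $p<j,\ q=j+1$ & $p=j,\ q=j+1$\\ \hline
lower, lower & $0$ & $-1$ & $+1$ & (a side)\\
upper, upper & $0$ & $+1$ & $-1$ & (a side)\\
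upper, lower & $-1$ & $0$ & $0$ & $+1$\\
lower, upper & $+1$ & $0$ & $0$ & $-1$
\end{tabular}
\smallskip
\end{center}
In all four cases, $\ell_j$ is the cross-ratio of the quartet with arcs
\begin{equation}\label{eq:HL}
\{0,\dots,j-1\},\qquad\{j\},\qquad\{j+1\},\qquad\{j+2,\dots,n+2\}.
\end{equation}
So both families consist of cut cubes.

\begin{remark}
The cones of an associahedral fan parametrize planar metric trees whose leaves are the sides of the polygon. Extended linearly over each cone, $\chi_Q$ is the signed length of the inner path of the subtree spanned by $Q$. This is the tropicalization of the cross-ratio of four out of $n+3$ cyclically ordered points on a line. In these terms, the Santos systems consist of dihedral coordinates in the sense of Brown \cite{Br}; they are the systems studied in \cite{Si2}.
\end{remark}

\section{Factorially many realizations}\label{sec:factorial}

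\subsection{Inserting a side}
Let $\Q$ be a set of $n$ quartets of the $(n+3)$-gon. Choose two consecutive sides $a$ and $b$, and any third side $c$. Insert a new side $x$ between $a$ and $b$, and put
\[
\Q'=\Q\cup\big\{\{a,x,b,c\}\big\}.
\]
We say that $\Q'$ is obtained from $\Q$ by an \emph{insertion}.

\begin{theorem}\label{thm:insertion}
If $\Q$ is associahedral, then so is $\Q'$. An associahedron for $\Q'$ is obtained from the prism over an associahedron for $\Q$ by cutting off $n$ faces of codimension two, one after the other. If the latter associahedron is smooth, then so is the former.
\end{theorem}

\begin{proof}
Let $z$ be the common vertex of $a$ and $b$. Number the other vertices $u_0,\dots,u_{n+1}$ along the boundary, so that $a=zu_0$ and $b=zu_{n+1}$. Then $c=u_tu_{t+1}$ for some $t$ with $0\le t\le n$.

In the new polygon, $z$ is replaced by two vertices $z'$ and $z''$, with $a=u_0z'$, $x=z'z''$ and $b=z''u_{n+1}$. Its diagonals are the old diagonals that avoid $z$, the diagonals $z'u_j$ for $1\le j\le n+1$, and the diagonals $z''u_i$ for $0\le i\le n$. Their crossings are as follows:
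\begin{compactitem}[$\circ$]
\item $z''u_i$ crosses $z'u_j$ if and only if $i<j$;
\item an old diagonal avoiding $z$ crosses $z'u_j$, or $z''u_j$, if and only if it crosses $zu_j$.
\end{compactitem}

Put $w_i=\chi_\Q(zu_i)$ for $1\le i\le n$, and $w_0=w_{n+1}=0$. Let $e$ be the unit vector of the new coordinate. No quartet of $\Q$ contains $x$. So an old diagonal avoiding $z$ keeps its vector, and
\[
\chi_{\Q'}(z''u_i)=\begin{cases}w_i+e&\text{if }i\le t,\\ w_i&\text{if }i>t,\end{cases}
\qquad\qquad
\chi_{\Q'}(z'u_j)=\begin{cases}w_j&\text{if }j\le t,\\ w_j-e&\text{if }j>t.\end{cases}
\]

Start with the normal fan of the prism. It is flag, and it has two new rays $e$ and $-e$, which are adjacent to all old rays but not to each other. Subdivide the cones spanned by $w_i$ and $e$ for $i=t,t-1,\dots,1$, in this order. Then subdivide the cones spanned by $w_j$ and $-e$ for $j=t+1,\dots,n$, in this order. By Section~\ref{sec:cutting} the result is the normal fan of a simple polytope, it is flag, and it is smooth if the original fan is. Its rays are the vectors $\chi_{\Q'}(\delta)$. It remains to check that two rays are adjacent exactly when their diagonals do not cross.

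The $w_i$ with $1\le i\le n$ are pairwise adjacent, since their diagonals share the vertex $z$. When the cone spanned by $w_i$ and $e$ is subdivided, $e$ is adjacent to all old rays except $w_{i+1},\dots,w_t$, and to the rays $w_k+e$ with $i<k\le t$. By induction, the latter are adjacent to $w_i$ as well. Hence $w_i+e$ becomes adjacent to $e$, to $w_i$, to these rays $w_k+e$, and to all old rays adjacent to $w_i$ except $w_{i+1},\dots,w_t$. The second series of subdivisions is symmetric, and it only creates rays that are adjacent neither to $e$ nor to any $w_i+e$.

So an old diagonal avoiding $z$ has the correct neighbors. Among the rays of the diagonals at $z'$ and $z''$, the non-adjacent pairs are
\begin{align*}
&\{w_i+e,\ w_j\}&&\text{for }0\le i<j\le t,\\
&\{w_i+e,\ w_j-e\}&&\text{for }0\le i\le t<j\le n+1,\\
&\{w_i,\ w_j-e\}&&\text{for }t<i<j\le n+1.
\end{align*}
These are the pairs $\{z''u_i,z'u_j\}$ with $i<j$, as required.
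\end{proof}

The only quartet of a quadrilateral is associahedral: it gives a segment. Number the sides of the $(n+3)$-gon $1,\dots,n+3$ in cyclic order, and for $k=5,\dots,n+3$ insert the side $k$ between $k-1$ and $1$. This gives the following family.

\begin{corollary}\label{cor:factorial}
For every choice of integers $c_4,\dots,c_{n+3}$ with $2\le c_k\le k-2$, the quartets
\[
\{1,\ c_k,\ k-1,\ k\},\qquad k=4,\dots,n+3,
\]
define a smooth cut cube. These are $n!$ different sets of quartets.
\end{corollary}

\begin{proof}
Only the last sentence needs a proof. There are $k-3$ choices for $c_k$, and $c_k$ can be read off from the only quartet whose largest element is $k$.
\end{proof}

\begin{remark}
The Hohlweg--Lange systems \eqref{eq:HL} are also built by insertions. The side joining the vertices $0$ and $1$ belongs only to the quartet with $j=1$, which contains both of its neighbors. Contracting this side leaves a system of the same form. Thus the systems obtained from a Santos system by any number of insertions form one explicit family that contains both families of \cite{CSZ}.
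\end{remark}

Insertions are easy to recognize.

\begin{lemma}\label{lem:delete}
Let $\Q'$ be an associahedral set of at least two quartets. Then every side lies in some quartet. If a side $x$ lies in only one, then $\Q'$ is obtained from an associahedral system by inserting $x$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the neighbors of $x$. The ears that cut off $\{a,x\}$ and $\{x,b\}$ have non-zero vectors, so each of these two pairs lies in a quartet. If $Q$ is the only quartet that contains $x$, it therefore has the form $\{a,x,b,c\}$, and the vector of the first ear is plus or minus the unit vector of the coordinate $Q$. The facet of this ear is an associahedron for the polygon in which $a$ and $x$ are merged. Its normal vectors are obtained by deleting the coordinate $Q$. Hence $\Q'\setminus\{Q\}$ is associahedral.
\end{proof}

\subsection{Dimension three}
Label the sides of the hexagon $0,\dots,5$, and record each quartet by the \emph{pair of sides that it omits}. A set of three quartets thus becomes a graph with three edges.

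\begin{proposition}\label{prop:eight}
Up to normal isomorphism there are exactly eight cut cubes of dimension three. Their omitted pairs are:
\begin{center}
\smallskip
\begin{tabular}{ll|l}
\multicolumn{2}{c|}{Hohlweg--Lange or Santos} & the other four\\ \hline
$02,\ 05,\ 23$ & Loday & $01,\ 03,\ 24$\\
$03,\ 05,\ 23$ & Chapoton--Fomin--Zelevinsky & $01,\ 04,\ 23$\\
$01,\ 03,\ 23$ & Santos, three diagonals at a vertex & $01,\ 04,\ 24$\\
$01,\ 23,\ 45$ & Santos, an inner triangle & $02,\ 04,\ 24$
\end{tabular}
\smallskip
\end{center}
All of them except $\{01,23,45\}$ are built by insertions.
\end{proposition}

\begin{proof}
In a pentagon, a quartet omits one side. If two quartets omit adjacent sides, then the ear cutting off these sides has vector zero. If they omit non-adjacent sides, then they arise by an insertion, so they are associahedral.

Now consider an associahedral system in the hexagon. Suppose first that some side, say $0$, is omitted twice. By Lemma~\ref{lem:delete} and Theorem~\ref{thm:insertion}, the possible systems are exactly $\{0i,0j,kl\}$, where $i$ and $j$ are non-adjacent in the cycle $(1,2,3,4,5)$ and $\{k,l\}\subset\{2,3,4\}$. The reflection fixing $0$ reduces these $15$ systems to eight: the seven in the table other than $\{01,23,45\}$, and $\{02,04,23\}$. The last one is a rotation of $\{01,04,24\}$.

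Otherwise the omitted pairs form a perfect matching. Up to symmetry there are five of these. One is the Santos system $\{01,23,45\}$. In each of the other four, two ears get the same vector, so the system is not associahedral:
\begin{center}
\smallskip
\begin{tabular}{c|cccc}
omitted pairs & $03,12,45$ & $03,14,25$ & $02,14,35$ & $01,24,35$\\ \hline
sides cut off by the two ears & $01$ and $23$ & $01$ and $34$ & $23$ and $50$ & $23$ and $45$
\end{tabular}
\smallskip
\end{center}

No two of the eight graphs in the statement are related by a symmetry of the hexagon. They are distinguished by their shapes and the lengths of their edges, except for the paths $\{03,05,23\}$ and $\{01,03,23\}$, whose ends are opposite and adjacent, respectively. So the count follows from Theorem~\ref{thm:main}. The names are read off from Section~\ref{sec:known}.
\end{proof}

This agrees with the number found by computer in \cite[Sec.~1]{CSZ}.

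\section{Many more realizations}\label{sec:cubic}

We now drop the requirement that the normal fan refine that of the cube, and keep only properties (1) and (2).

Number the vertices of the polygon $0,\dots,n+2$. Represent the segment from $p$ to $q+1$ by the pair $(p,q)$, where $0\le p\le q\le n+1$. The pairs $(p,p)$ and $(0,n+1)$ are the sides, and all other pairs are diagonals. Two diagonals $(p,q)$ and $(p',q')$ with $p\le p'$ cross if and only if
\begin{equation}\label{eq:cross}
p<p'\le q<q'.
\end{equation}

Let $\mathbf a=(a_{pqk})$ be an arbitrary array of real numbers indexed by the triples $1\le p<q<k\le n$, and set $a_{pqk}=0$ for all other triples. Let $e_1,\dots,e_n$ be the unit vectors of $\R^n$, let $e_0=e_{n+1}=0$, and define
\[
v_{pq}=e_p-e_q+\sum_{k=q+1}^n a_{pqk}\,e_k.
\]
Note that $v_{pq}=0$ for the sides. For $\mathbf a=0$ these are the normal vectors of the Loday associahedron, in the coordinates of \cite{RSS}.

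\begin{theorem}\label{thm:triangular}
For every $\mathbf a$, the vectors $v_{pq}$ are the facet normals of an associahedron, which has exactly $n$ pairs of parallel facets. It is smooth if $\mathbf a$ is integral.
\end{theorem}

\begin{proof}
Choose $0<\varepsilon<1$ with $n(n+1)^2\,\varepsilon\max|a_{pqk}|<\frac14$, and put
\[
b_{pq}=\sum_{r=p+1}^q(r-p)\,\varepsilon^r.
\]
For $y\in\R^n$ we use the conventions $y_0=b_{0,n+1}$ and $y_{n+1}=0$, and define
\[
m_{pq}(y)=\sum_{k=q+1}^n a_{pqk}\,y_k,\qquad s_{pq}(y)=y_p-y_q-b_{pq}+m_{pq}(y).
\]
The function $s_{pq}$ vanishes identically for the sides. We show that
\[
P=\{y\in\R^n:\ s_{pq}(y)\ge0\ \text{ for all diagonals }(p,q)\}
\]
is the required associahedron.

\smallskip
\emph{Step 1: the terms $m_{pq}$ are small.}
The inequalities for $(k,n+1)$ and $(0,k)$ do not involve $\mathbf a$. They say that $b_{k,n+1}\le y_k\le b_{0,n+1}-b_{0k}$. Hence $P$ lies in the box
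\[
0\le y_k\le(n+1)^2\varepsilon^{k+1}\qquad(k=1,\dots,n).
\]
Since $m_{pq}$ involves only the $y_k$ with $k>q$, the choice of $\varepsilon$ gives
\begin{equation}\label{eq:small}
|m_{pq}(y)|<\tfrac14\,\varepsilon^{q+1}\qquad\text{throughout this box.}
\end{equation}

\smallskip
\emph{Step 2: $P$ is $n$-dimensional.}
The point $y^*$ with $y^*_k=b_{k,n+1}$ lies in the box, and it satisfies the $n$ independent equations $s_{k,n+1}=0$. For $p<q\le n$, \eqref{eq:small} gives
\[
s_{pq}(y^*)=(q-p)\sum_{r=q+1}^{n+1}\varepsilon^r+m_{pq}(y^*)>0.
\]
So $y^*$ is a vertex of $P$ at which exactly $n$ inequalities are tight, and $P$ is an $n$-polytope.

\smallskip
\emph{Step 3: the inequalities of crossing diagonals are never tight together.}
Assume \eqref{eq:cross}. Then
\[
s_{pq}+s_{p'q'}-s_{pq'}-s_{p'q}
=(p'-p)\sum_{r=q+1}^{q'}\varepsilon^r+\big(m_{pq}+m_{p'q'}-m_{pq'}-m_{p'q}\big).
\]
The first term on the right is at least $\varepsilon^{q+1}$. By \eqref{eq:small}, the second has absolute value less than $\varepsilon^{q+1}$ on $P$. Therefore $s_{pq}+s_{p'q'}>s_{pq'}+s_{p'q}\ge0$ on $P$.

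\smallskip
\emph{Step 4: $P$ is an associahedron.}
At each vertex of $P$ at least $n$ inequalities are tight, and by Step~3 their diagonals do not cross. So they form a triangulation $T$, and $P$ is simple. Relaxing the inequality of a diagonal $\delta\in T$ gives an edge of $P$. The other end of this edge corresponds to a different triangulation containing $T\setminus\{\delta\}$, that is, to the flip of $\delta$. Any two triangulations of a polygon are connected by flips, so all of them occur as vertices.

\smallskip
\emph{Step 5: parallel facets.}
We have $v_{k,n+1}=e_k$ and $v_{0k}=-e_k$, which gives $n$ pairs. Every other $v_{pq}$ has at least two non-zero entries, the first of which is $+1$. So it is not opposite to any normal vector.

\smallskip
\emph{Step 6: smoothness.}
Let $\mathbf a$ be integral and let $T$ be a triangulation. Each $r\in\{2,\dots,n+1\}$ is the middle vertex of a triangle of $T$, say with vertices $p<r<q+1$. The edges of this triangle are $(p,q)$, $(p,r-1)$ and $(r,q)$, and
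\[
v_{pq}-v_{p,r-1}-v_{rq}=e_{r-1}+(\text{an integer combination of }e_r,\dots,e_n).
\]
These $n$ vectors form a basis of $\Z^n$, and they are integer combinations of the $n$ vectors of $T$. Hence the vectors of $T$ form a basis of $\Z^n$ too.
\end{proof}

\begin{lemma}\label{lem:distinct}
If a linear map sends the normal fan for $\mathbf a$ to the normal fan for $\mathbf a'$ and preserves the labels, then $\mathbf a=\mathbf a'$.
\end{lemma}

\begin{proof}
The map fixes the ray of $v_{k,n+1}=e_k$, so it is diagonal, with positive entries $\lambda_1,\dots,\lambda_n$. For $1\le p<q\le n$, the entries of $v_{pq}$ in positions $p$ and $q$ are $1$ and $-1$ in both fans. So $\lambda_p=\lambda_q$, and the map is a positive scalar. Comparing the other entries of $v_{pq}$ gives $\mathbf a=\mathbf a'$.
\end{proof}

\section{How many associahedra?}\label{sec:howmany}

Let $C(n)$ be the number of normal isomorphism classes of $n$-dimensional cut cubes, and let $D(n)$ be the number of classes of associahedra with properties (1) and (2). The following bounds prove Theorem~\ref{thm:count}.

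\begin{theorem}\label{thm:bounds}
For all $n\ge2$,
\[
\frac{n!}{2n+6}\ \le\ C(n)\ \le\ \binom{\binom{n+3}4}{n}
\qquad\text{and}\qquad
\frac{3^{\binom n3}}{2n+6}\ \le\ D(n)\ \le\ 3^{n^2(n+3)/2}.
\]
Both lower bounds hold already for smooth associahedra.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, $C(n)$ is the number of associahedral sets of quartets up to the $2n+6$ symmetries of the polygon. There are at least $n!$ such sets by Corollary~\ref{cor:factorial}, and there are only $\binom{n+3}4$ quartets to choose from.

If $\mathbf a$ has entries in $\{0,\pm1\}$, then the associahedron of Theorem~\ref{thm:triangular} is smooth and has properties (1) and (2). There are $3^{\binom n3}$ such arrays, and by Lemmas~\ref{lem:aut} and~\ref{lem:distinct} at most $2n+6$ of them give the same class. Finally, the normal fan of an associahedron is determined by its $n(n+3)/2$ labeled normal vectors, and for each of these there are at most $3^n$ choices.
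\end{proof}

Table~\ref{tab:count} compares these numbers with those obtained in \cite{CSZ}.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
\hline
Class of associahedra & Number of normal isomorphism classes\\ \hline
Hohlweg--Lange & $2^{n+O(1)}$\\
Santos & $4^{n+O(\log n)}$\\
Cut cubes & between $n^{n-o(n)}$ and $n^{3n+o(n)}$\\
Properties (1) and (2) & between $3^{n^3/6-O(n^2)}$ and $3^{n^3/2+O(n^2)}$\\ \hline
\end{tabular}
\end{center}
\medskip
\caption{Four classes of $n$-dimensional associahedra with normals in $\{0,\pm1\}^n$.}
\label{tab:count}
\end{table}

Theorem~\ref{thm:main} turns the study of cut cubes into a finite problem about $4$-element subsets of a cyclically ordered set. We close with the two questions about it that seem most natural to us.

\begin{question}
Is there a combinatorial criterion, valid for all $n$, for a set of quartets to be associahedral? If the vectors $\chi_\Q(\delta)$ span a complete fan over the non-crossing sets of diagonals, is this fan always polytopal?
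\end{question}

\begin{question}
Is $C(n)=n^{n+o(n)}$? Does $n^{-3}\log_3D(n)$ converge, and if so, to what?
\end{question}

\begin{thebibliography}{99}

\bibitem{AZ}
N.~Amenta and G.~M.~Ziegler, \emph{Deformed products and maximal shadows of polytopes}, in: Advances in Discrete and Computational Geometry, Contemp. Math. 223, Amer. Math. Soc., 1999, 57--90.

\bibitem{Br}
F.~C.~S.~Brown, \emph{Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 42 (2009), 371--489.

\bibitem{BV}
V.~M.~Buchstaber and V.~D.~Volodin, \emph{Combinatorial 2-truncated cubes and applications}, in: Associahedra, Tamari Lattices and Related Structures, Progr. Math. 299, Birkh\"auser, 2012, 161--186.

\bibitem{CSZ}
C.~Ceballos, F.~Santos and G.~M.~Ziegler, \emph{Many non-equivalent realizations of the associahedron}, Combinatorica 35 (2015), 513--551; arXiv:1109.5544.

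\bibitem{CZ}
C.~Ceballos and G.~M.~Ziegler, \emph{Realizing the associahedron: mysteries and questions}, in: Associahedra, Tamari Lattices and Related Structures, Progr. Math. 299, Birkh\"auser, 2012, 119--127.

\bibitem{CFZ}
F.~Chapoton, S.~Fomin and A.~Zelevinsky, \emph{Polytopal realizations of generalized associahedra}, Canad. Math. Bull. 45 (2002), 537--566.

\bibitem{HL}
C.~Hohlweg and C.~Lange, \emph{Realizations of the associahedron and cyclohedron}, Discrete Comput. Geom. 37 (2007), 517--543.

\bibitem{HPS}
C.~Hohlweg, V.~Pilaud and S.~Stella, \emph{Polytopal realizations of finite type $\mathbf g$-vector fans}, Adv. Math. 328 (2018), 713--749.

\bibitem{Lo}
J.-L.~Loday, \emph{Realization of the Stasheff polytope}, Arch. Math. 83 (2004), 267--278.

\bibitem{Mi}
G.~Mikhalkin, \emph{Moduli spaces of rational tropical curves}, in: Proceedings of G\"okova Geometry--Topology Conference 2006, 2007, 39--51.

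\bibitem{PSZ}
V.~Pilaud, F.~Santos and G.~M.~Ziegler, \emph{Celebrating Loday's associahedron}, Arch. Math. 121 (2023), 559--601.

\bibitem{RSS}
G.~Rote, F.~Santos and I.~Streinu, \emph{Expansive motions and the polytope of pointed pseudo-triangulations}, in: Discrete and Computational Geometry, Algorithms Combin. 25, Springer, 2003, 699--736.

\bibitem{Si1}
R.~Silversmith, \emph{Cross-ratio degrees and perfect matchings}, Proc. Amer. Math. Soc. 150 (2022), 5057--5072.

\bibitem{Si2}
R.~Silversmith, \emph{Cross-ratio degrees and triangulations}, Bull. Lond. Math. Soc. 56 (2024).

\bibitem{SW}
D.~Speyer and L.~Williams, \emph{The tropical totally positive Grassmannian}, J. Algebraic Combin. 22 (2005), 189--210.

\end{thebibliography}

\end{document}
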